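# Planar graphs have at least $3^{n/2}$ $\mathbb Z_5$-colorings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Langhede and Thomassen proved that every simple planar graph on $n$ vertices has at least $2^{n/9}$ $\mathbb Z_5$-colorings. Bosek, Grytczuk, Gutowski, Serra and Zając improved this to $5^{n/4}\approx1.495^n$. We prove the bound $60\cdot3^{(n-3)/2}$, which raises the base to $\sqrt3\approx1.732$. No base larger than $2$ is possible. The same bound holds for 5-list-colorings and for graphs with no $K_5$ minor. We also show that for every abelian group of order $k\ge33$, the minimum number of colorings of an $n$-vertex planar graph is exactly $k(k-1)(k-2)(k-3)^{n-3}$.

## 1. Introduction

All graphs are finite and simple. Let $\Gamma$ be an abelian group. A *$\Gamma$-labeling* $\varphi$ of a graph $G$ assigns to each ordered pair $(u,v)$ of adjacent vertices an element $\varphi(u,v)=-\varphi(v,u)$ of $\Gamma$. A *$\varphi$-coloring* is a map $c:V(G)\to\Gamma$ such that
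$$c(v)-c(u)\ne\varphi(u,v)\qquad\text{for every edge }uv.$$
This notion is due to Jaeger, Linial, Payan and Tarsi [8]. We say that $G$ *has at least $N$ $\Gamma$-colorings* if it has at least $N$ $\varphi$-colorings for every $\varphi$.

Given lists $L(v)\subseteq\Gamma$, an *$(L,\varphi)$-coloring* is a $\varphi$-coloring with $c(v)\in L(v)$ for all $v$. Ordinary list coloring is the case $\Gamma=\mathbb Q$, $\varphi=0$.

### Previous results

Birkhoff and Lewis [3] proved that for $k\ge5$, a planar graph on $n\ge3$ vertices has at least $k(k-1)(k-2)(k-3)^{n-3}$ ordinary $k$-colorings. Equality holds for *stacked triangulations*, which are built from a triangle by repeatedly inserting a vertex of degree three into a face. Hence no general lower bound for $\mathbb Z_5$-colorings or 5-list-colorings can exceed $60\cdot2^{n-3}$.

The table lists the known lower bounds for planar graphs with five colors. Correspondence coloring [5], defined in Section 4, generalizes both group coloring and list coloring.

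| Source | Colorings | Bound | Base |
|---|---|---|---|
| Thomassen [12] | list | $2^{n/9}$ | 1.080 |
| Langhede and Thomassen [10] | $\mathbb Z_5$ | $2^{n/9}$ | 1.080 |
| Bosek, Grytczuk, Gutowski, Serra and Zając [4] | $\mathbb Z_5$ and list | $5^{n/4}$ | 1.495 |
| Postle and Smith-Roberge [11] | correspondence | $2^{n/67}$ | 1.010 |
| Dvořák and Smith-Roberge [6] | correspondence | $2^{n/7}$ | 1.104 |
| **This paper** | $\mathbb Z_5$ and list | $60\cdot3^{(n-3)/2}$ | **1.732** |

The proof in [4] in fact gives $5^{(n+6)/4}$, and it applies to $K_5$-minor-free graphs with lists in any field. To my knowledge this is the best previous bound for both $\mathbb Z_5$-colorings and 5-list-colorings. It is still the strongest list-coloring bound quoted in [6] (November 2026).

### New results

**Theorem 1.** *Every planar graph on $n\ge3$ vertices has at least $60\cdot3^{(n-3)/2}$ $\mathbb Z_5$-colorings. It also has at least this many colorings from any assignment of lists of size five.*

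Theorem 1 follows from part (c) of the next theorem, with $\mathbb F=\mathbb Z_5$ and $\mathbb F=\mathbb Q$.

**Theorem 2.** *Let $\mathbb F$ be a field and let $G$ be a graph on $n\ge3$ vertices with no $K_5$ minor. Let $\varphi$ be an $\mathbb F$-labeling of $G$, and let $L(v)\subseteq\mathbb F$ have five elements for each vertex $v$.*

*(a) Every $(L,\varphi)$-coloring of a triangle of $G$ extends to $G$ in at least $3^{(n-3)/2}$ ways.*

*(b) Every $(L,\varphi)$-coloring of an edge of $G$ extends to $G$ in at least $3\cdot3^{(n-3)/2}$ ways.*

*(c) $G$ has at least $60\cdot3^{(n-3)/2}$ $(L,\varphi)$-colorings.*

For large groups, a different argument gives the exact minimum.

**Theorem 3.** *Let $k\ge33$. Every planar graph on $n\ge3$ vertices has at least*
$$k(k-1)(k-2)(k-3)^{n-3}$$
*colorings from every $k$-correspondence assignment. In particular, the bound holds for $\Gamma$-colorings with $|\Gamma|=k$ and for lists of size $k$. In each of these settings it is attained for every $n\ge3$.*

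### Method

The bound in [4] combines a version of Zhu's theorem [14] on the graph polynomial with the Alon–Füredi theorem [2]. The counting step there uses only the degree of the polynomial.

We instead study one particular monomial $\prod x_i^{d_i}$ of the graph polynomial: the lexicographically smallest one with all exponents at most $4$. It guarantees $\prod(5-d_i)$ colorings. The exponents average about $3$, and the bound $5^{n/4}$ corresponds to the worst case, in which they all lie in $\{0,4\}$.

The main new step, Lemma 5, shows that $d_i\ge2$ whenever the $i$th vertex completes a triangle with two earlier vertices. In a triangulation this can be arranged for all but the first two vertices. The worst case then has exponents in $\{2,4\}$, which gives $3^{n/2}$.

## 2. Two lemmas on polynomials

Fix a field $\mathbb F$. A monomial *occurs* in a polynomial if its coefficient is nonzero. Call $x^a=x_1^{a_1}\cdots x_n^{a_n}$ *reduced* if $a_i\le4$ for all $i$. A polynomial lies in the ideal
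$$I=(x_1^5,\dots,x_n^5)$$
if and only if no reduced monomial occurs in it.

Write $a<_{\rm lex}b$ if $a_i<b_i$ at the first index where $a$ and $b$ differ. For $Q\notin I$, the *least exponent* of $Q$ is the lexicographically smallest $d$ such that $x^d$ is reduced and occurs in $Q$.

We use the following case of Alon's theorem.

**Combinatorial Nullstellensatz** [1]. *Suppose that a reduced monomial of degree $\deg R$ occurs in $R\in\mathbb F[x_1,\dots,x_n]$. If $L_1,\dots,L_n\subseteq\mathbb F$ have five elements each, then $R$ is nonzero at some point of $L_1\times\dots\times L_n$.*

The first lemma is a form of the footprint bound from coding theory (see [7]). We include a proof.

**Lemma 4.** *Let $R\in\mathbb F[x_1,\dots,x_n]$, and let $Q$ be its homogeneous part of highest degree. Suppose that $Q\notin I$, and let $d$ be the least exponent of $Q$. If $L_1,\dots,L_n\subseteq\mathbb F$ have five elements each, then $R$ is nonzero at no fewer than $\prod_i(5-d_i)$ points of $L_1\times\dots\times L_n$.*

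*Proof.* Let $X$ be the set of points of the grid $L_1\times\dots\times L_n$ at which $R\ne0$. Let $U$ be the span of the monomials $x^a$ with $0\le a_i\le4-d_i$ for all $i$. Then $\dim U=\prod_i(5-d_i)$.

Suppose that $|X|<\dim U$. Then some nonzero $u\in U$ vanishes on $X$, so $uR$ vanishes on the whole grid. Let $u_0$ be the homogeneous part of $u$ of highest degree, and let $x^a$ be the lexicographically smallest monomial occurring in $u_0$. The monomial $x^{a+d}$ is reduced.

Suppose that $a'+d'=a+d$, where $x^{a'}$ occurs in $u_0$ and $x^{d'}$ occurs in $Q$. Then $x^{d'}$ divides $x^{a+d}$, so it is reduced. Hence $d'\ge_{\rm lex}d$. Also $a'\ge_{\rm lex}a$, and together these force $a'=a$ and $d'=d$.

It follows that $x^{a+d}$ occurs in $u_0Q$, which is the homogeneous part of $uR$ of highest degree. This contradicts the Combinatorial Nullstellensatz. ∎

The *graph polynomial* of a graph $G$ with vertices $v_1,\dots,v_n$ is
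$$P_G=\prod_{v_iv_j\in E(G),\ i<j}(x_j-x_i)\in\mathbb F[x_1,\dots,x_n].$$

**Lemma 5.** *Let $G$ be any graph with $P_G\notin I$, and let $d$ be the least exponent of $P_G$. If $v_av_bv_i$ is a triangle of $G$ with $a,b<i$, then $d_i\ge2$.*

*Proof.* Put $M=\prod_{j<i}x_j^{4-d_j}$. We first show that
$$x_jMP_G\in I\qquad\text{for every }j<i.\tag{1}$$
Otherwise some $x^{d'}$ occurs in $P_G$ with $x_jMx^{d'}$ reduced. Then $x^{d'}$ is reduced, $d'_l\le d_l$ for all $l<i$, and $d'_j<d_j$. Thus $d'<_{\rm lex}d$, contrary to the choice of $d$.

Let $h_r$ denote the sum of all monomials of degree $r$ in its arguments. We have
$$(x-y)\,h_3(x,y,z)=h_4(x,z)-h_4(y,z),\qquad (x-z)\,h_4(x,z)=x^5-z^5.$$
Multiplying the first identity by $(x-z)(y-z)$ and using the second twice gives
$$(x-y)(x-z)(y-z)\,h_3(x,y,z)=x^5(y-z)+y^5(z-x)+z^5(x-y).$$
Since $(x_i-x_a)(x_i-x_b)(x_a-x_b)$ divides $P_G$, we obtain
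$$h_3(x_i,x_a,x_b)\,MP_G\in I.\tag{2}$$

Every monomial of $h_3(x_i,x_a,x_b)$ other than $x_i^3$ is divisible by $x_a$ or $x_b$. So (1) and (2) imply that $x_i^3MP_G\in I$.

The monomial $x_i^3Mx^d$ occurs in $x_i^3MP_G$, and therefore it is not reduced. Its exponent of $x_j$ is $4$ for $j<i$, and is $d_j\le4$ for $j>i$. Hence its exponent of $x_i$ satisfies $d_i+3\ge5$. ∎

## 3. Proof of Theorem 2

We use two published results. The first is the version of Zhu's theorem [14] over arbitrary fields, proved in the subsection on $K_5$-minor-free graphs of [4].

**Theorem A** [4]. *Let $\mathbb F$ be any field, $G$ a plane triangulation, and $T$ any triangle of $G$. Then some monomial occurring in $P_{G-E(T)}$ has exponent $0$ at the three vertices of $T$ and exponent at most $4$ at every other vertex.*

A graph $G$ arises by *pasting* $G_1$ and $G_2$ along $K$ if $G=G_1\cup G_2$ and $G_1\cap G_2=K$. The *Wagner graph* $V_8$ is an 8-cycle together with its four long diagonals.

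**Theorem B** (Wagner [13]). *Every edge-maximal $K_5$-minor-free graph on at least three vertices can be constructed recursively from plane triangulations (including $K_3$) and copies of $V_8$, by pasting along edges and triangles.*

### Part (a) for triangulations

Let $G$ be a plane triangulation and let $T=v_1v_2v_3$ be the precolored triangle. We may assume that $n\ge4$.

**Step 1: ordering the vertices.** We order the other vertices as $v_4,\dots,v_n$ so that each forms a triangle with two earlier vertices.

Let $S\supseteq V(T)$ be the set of vertices ordered so far, and suppose $S\ne V(G)$. Consider a face incident with an edge of $T$. If its third vertex is outside $S$, take that vertex next. Otherwise some face has all its vertices in $S$, while some other face does not. The dual graph is connected, so there are two faces, one of each kind, that share an edge. Take the third vertex of the second face next.

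**Step 2: the least exponent.** Write $P_G=\Delta\cdot P_{G-E(T)}$, where
$$\Delta=(x_2-x_1)(x_3-x_1)(x_3-x_2),$$
and put
$$Q(x_4,\dots,x_n)=P_{G-E(T)}(0,0,0,x_4,\dots,x_n).$$
By Theorem A, a reduced monomial occurs in $Q$. Let $(d_4,\dots,d_n)$ be the least exponent of $Q$. Since $Q$ is homogeneous of degree $|E(G)|-3=3n-9$,
$$\sum_{i=4}^nd_i=3(n-3).\tag{3}$$

The exponent vectors occurring in $\Delta$ are the permutations of $(0,1,2)$, and $x_2x_3^2$ has coefficient $1$. So in every monomial occurring in $P_G$, the first three exponents are lexicographically at least $(0,1,2)$. The terms in which they equal $(0,1,2)$ sum to $x_2x_3^2Q$. Hence $P_G\notin I$, and its least exponent is $(0,1,2,d_4,\dots,d_n)$.

By Step 1 and Lemma 5,
$$d_i\in\{2,3,4\}\qquad\text{for all }i\ge4.\tag{4}$$

**Step 3: counting.** In the product
$$\prod_{v_iv_j\in E(G)\setminus E(T),\ i<j}\bigl(x_j-x_i-\varphi(v_i,v_j)\bigr),$$
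replace $x_1,x_2,x_3$ by the prescribed colors, and call the result $R(x_4,\dots,x_n)$. Every factor has $j\ge4$, so it still has degree one. The homogeneous part of $R$ of highest degree is therefore $Q$.

The extensions of the precoloring are exactly the points of $L(v_4)\times\dots\times L(v_n)$ at which $R\ne0$. For $d\in\{2,3,4\}$ we have $5-d\ge3^{(4-d)/2}$. By Lemma 4, (4) and (3), the number of extensions is at least
$$\prod_{i=4}^n(5-d_i)\ \ge\ 3^{\frac12\sum_{i=4}^n(4-d_i)}\ =\ 3^{(n-3)/2}.$$

### The general case

Adding edges with arbitrary labels cannot increase the number of colorings or extensions. So we may assume that $G$ is edge-maximal with no $K_5$ minor. An edge has at least $5\cdot4$ colorings, so (b) implies (c). We prove (a) and (b) by induction along the construction in Theorem B.

If $G$ is a triangulation, (a) was proved above. Part (b) follows, because every edge lies in a triangle whose third vertex has at least three available colors.

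If $G=V_8$, then $G$ has no triangle, so (a) is vacuous. For (b), color the six remaining vertices greedily. The first has at least three choices. Each of the others has at least $2>\sqrt3$ choices, because $V_8$ is cubic.

Finally, let $G$ arise by pasting $G_1$ and $G_2$ along an edge or triangle $K$, and put $n_i=|V(G_i)|$. The precolored edge or triangle lies in one of the two graphs, say $G_1$. Extend the precoloring to $G_1$ using (a) or (b). By (a) or (b) for $G_2$, each resulting coloring extends to $G_2$ in at least
$$3^{(n_2-|V(K)|)/2}=3^{(n-n_1)/2}$$
ways. Multiplying the two bounds proves (a) and (b) for $G$. ∎

## 4. The exact minimum for $k\ge33$

A *$k$-correspondence assignment* gives each vertex $v$ a set $L(v)$ of $k$ colors, and each edge $uv$ a matching between $L(u)$ and $L(v)$. A *coloring* chooses $c(v)\in L(v)$ for all $v$, so that $c(u)$ and $c(v)$ are not matched for any edge $uv$.

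Adding edges and enlarging matchings cannot increase the number of colorings. To prove Theorem 3, we may therefore assume that $G$ is a plane triangulation and that all matchings are perfect. Write $\pi_{uv}:L(u)\to L(v)$ for the resulting bijections. We say that $u$ *forbids* the color $\pi_{uv}(c(u))$ at $v$.

Throughout this section $k\ge33$, logarithms are natural, and
$$q=k-5,\qquad g=\frac{3}{4(k-1)(k-5)}.$$
Given an ordering of $V(G)$, let $d(v)$ be the number of earlier neighbors of $v$. Let $\mu(v)$ be the number of nonadjacent pairs among these earlier neighbors.

Greedy coloring gives at least $\prod_v(k-d(v))$ colorings. The next lemma improves this, using the fact that two nonadjacent earlier neighbors of $v$ sometimes forbid the same color.

**Lemma 6.** *If $d(v)\le5$ for all $v$, then the number $Z$ of colorings satisfies*
$$\log Z\ge\sum_v\bigl(\log(k-d(v))+g\,\mu(v)\bigr).$$

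*Proof.* Color the vertices in order. Give each vertex $v$ a uniformly random color among those not forbidden by its earlier neighbors. Write the number of these available colors as
$$a_v=k-d(v)+r_v,$$
so that $r_v\ge0$ and $a_v\ge q$. Each coloring is produced with probability $\prod_v a_v^{-1}$. Hence $Z=\mathbb E\prod_va_v$; this is Knuth's estimator [9]. By Jensen's inequality,
$$\log Z\ge\sum_v\mathbb E\log a_v.\tag{5}$$

*An upper bound on coincidences.* Given all earlier choices, a vertex receives any specified color with probability at most $1/q$. So if $u_1,\dots,u_j$ are distinct vertices and $\sigma_1,\dots,\sigma_j$ are fixed bijections from their color sets to a common set, then
$$\Pr\bigl[\sigma_1(c(u_1))=\dots=\sigma_j(c(u_j))\bigr]\le q^{-(j-1)}.\tag{6}$$

*A lower bound on coincidences.* Let $u$ precede $w$, with $u$ and $w$ nonadjacent, and let $\sigma:L(u)\to L(w)$ be a fixed bijection. We claim that
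$$\Pr[c(w)=\sigma(c(u))]\ge\frac1q-\frac5{q^2}-\frac{10}{q^3}.\tag{7}$$

Put $D=d(w)\le5$, and let $A$ be the event that $\sigma(c(u))$ is available at $w$. The vertex $u$ is distinct from all $D$ earlier neighbors of $w$, so (6) gives $\Pr[A]\ge1-D/q$.

The number $r_w$ is at most the number of pairs of earlier neighbors that forbid the same color at $w$. So (6) also gives $\mathbb E r_w\le10/q$. Moreover,
$$\frac1{a_w}=\frac1{k-D+r_w}\ge\frac1{k-D}-\frac{r_w}{q^2}.$$
The probability in (7) therefore satisfies
$$\mathbb E\!\left[\frac{\mathbf 1_A}{a_w}\right]\ge\frac{q-D}{q(k-D)}-\frac{10}{q^3}=\frac1q\left(1-\frac5{k-D}\right)-\frac{10}{q^3}.$$
Since $k-D\ge q$, this proves (7).

*The gain at a vertex.* Fix $v$. Call an earlier neighbor $w$ of $v$ *redundant* if some neighbor of $v$ preceding $w$ forbids the same color at $v$ as $w$ does. Then $r_v$ is the number of redundant neighbors.

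For an earlier neighbor $w$ of $v$, let $m_w$ be the number of neighbors $u$ of $v$ that precede $w$ and are not adjacent to $w$. Then $m_w\le4$ and $\sum_wm_w=\mu(v)$. For each such $u$, consider the event that $u$ and $w$ forbid the same color at $v$. Each of these events satisfies (7), with $\sigma=\pi_{wv}^{-1}\pi_{uv}$. By (6), any two of them occur together with probability at most $q^{-2}$. Bonferroni's inequality now gives
$$
\begin{aligned}
\Pr[w\text{ is redundant}]
&\ge m_w\left(\frac1q-\frac5{q^2}-\frac{10}{q^3}\right)-\binom{m_w}2\frac1{q^2}\\
&\ge\frac{m_w}q\left(1-\frac{13}{2q}-\frac{10}{q^2}\right)\ \ge\ \frac{3m_w}{4q},
\end{aligned}
$$
where the last step uses $q\ge28$. Thus $\mathbb Er_v\ge3\mu(v)/(4q)$.

If $d(v)\ge1$, then $a_v\le k-1$, and so
$$\log a_v\ge\log(k-d(v))+\frac{r_v}{k-1}.$$
This also holds if $d(v)=0$, since then $r_v=0$. Taking expectations and applying (5) proves the lemma. ∎

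**Lemma 7.** *Let $G$ be a plane triangulation and $T$ a triangle of $G$. There is an ordering of $V(G)$, beginning with $V(T)$, such that $d(v)\le5$ for all $v$ and*
$$\sum_{v\notin V(T)}\left(\log\frac{k-d(v)}{k-3}+g\,\mu(v)\right)\ge0.\tag{8}$$

*Proof.* We use induction on $N=|V(G)|-3$. The case $N=0$ is trivial. If $N=1$, then $G=K_4$ and the only summand is zero.

Suppose that some triangle $T'$ does not bound a face. It splits $G$ into two smaller triangulations $G_1,G_2$ with $G_1\cap G_2=T'$, and we may assume $T\subseteq G_1$. Take the ordering for $(G_1,T)$, followed by the vertices of $G_2-V(T')$ in the ordering for $(G_2,T')$. Every vertex keeps its values of $d$ and $\mu$, so (8) follows by addition.

Now assume that $N\ge2$ and every triangle bounds a face. The only triangulation on five vertices is $K_5$ minus an edge, which has seven triangles and six faces. So $N\ge3$.

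We claim that every connected subgraph $H$ of $G$ with $T\subseteq H$ and $V(H)\ne V(T)$ has a vertex outside $T$ that has degree at most $5$ in $H$ and is not a cutvertex of $H$. Recall that $\sum_v(6-\deg v)\ge12$ in every planar graph with at least three vertices.

- If $H$ is 2-connected, the vertices of $T$ contribute at most $4+4+3=11$ to this sum. So some other vertex has degree at most $5$.
- Otherwise, choose an end-block $B$ that does not contain $T$, and let $z$ be its cutvertex. No vertex of $B-z$ lies in $T$ or is a cutvertex of $H$. If $B$ is an edge, take its other end. If not, $z$ contributes at most $4$ to the sum for $B$, so some vertex of $B-z$ has degree at most $5$.

This proves the claim. Starting from $G$, delete such vertices one at a time until only $T$ remains. List $V(T)$ first, and then the deleted vertices in reverse order. We obtain
$$1\le d(v)\le5\quad\text{for }v\notin V(T),\qquad\sum_{v\notin V(T)}d(v)=3N.$$

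The graph $G$ has $2N+2$ faces, so it has $2N+1$ triangles other than $T$. Counting each triangle at its last vertex gives
$$\sum_{v\notin V(T)}\mu(v)=\sum_{v\notin V(T)}\binom{d(v)}2-(2N+1).$$
Thus the left side of (8) equals $\sum_{v\notin V(T)}f(d(v))-g(2N+1)$, where
$$f(x)=\log\frac{k-x}{k-3}+g\,\frac{x(x-1)}2.$$

On $[1,5]$ we have $f''(x)\le g-(k-1)^{-2}\le0$, because $k\ge17$. So $f$ lies above its chord on this interval. The numbers $d(v)$ average $3$, and $(k-3)^2=(k-1)(k-5)+4$. Therefore
$$
\begin{aligned}
\frac1N\sum_{v\notin V(T)}f(d(v))\ \ge\ \frac{f(1)+f(5)}2
&=5g-\frac12\log\left(1+\frac4{(k-1)(k-5)}\right)\\
&\ge5g-\frac2{(k-1)(k-5)}\ =\ \frac{7g}3.
\end{aligned}
$$
Since $N\ge3$, we have $7N/3\ge2N+1$, and (8) follows. ∎

*Proof of Theorem 3.* Apply Lemma 6 to the ordering from Lemma 7. The first three vertices contribute $\log\bigl(k(k-1)(k-2)\bigr)$. By (8), the others contribute at least $(n-3)\log(k-3)$. Ordinary $k$-colorings of a stacked triangulation show that the bound is attained. ∎

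## 5. What remains open

We have not determined the optimal base for five colors. By Theorem 1 it lies between $\sqrt3$ and $2$. Theorem 3 suggests that the true minimum may be $60\cdot2^{n-3}$.

There is less room in Theorem 2(a). Take the octahedron over $\mathbb Z_5$ and precolor one face. Label the edges of the opposite face by $0$. Label the six connecting edges so that each uncolored vertex loses exactly the colors $0$ and $1$. The precoloring then has exactly six extensions. So the base $\sqrt3\approx1.732$ in Theorem 2(a) cannot be replaced by anything larger than $6^{1/3}\approx1.817$.
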